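\documentclass[12pt,a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of Do's comparison principle]{Real roots of random polynomials with nonzero means: a short proof of Do's comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30B20, 30C15, 60F05}

\begin{document}

\begin{abstract}
Do's comparison principle describes, up to a bounded error, how the mean of a random polynomial with coefficients of power growth affects its expected number of real roots. We give a short, self-contained proof. Roots are counted by sign changes along a single grid. The error is controlled by a moment bound for the local number of roots, which follows in a few lines from the fact that the Taylor coefficients of a polynomial at any point depend triangularly on its coefficients. The proof needs no correlation functions, no logarithmic integrability theorem, and no Kac--Rice formula. It also removes the enlargement of the interval from the hypotheses, and allows any positive constant in the large mean condition.
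\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

The subject of this paper is the expected number of real roots of
$$p_n(z)=a_0+a_1z+\dots+a_nz^n,$$
where the $a_j$ are independent real random variables that need not be centered. Kac \cite{kac} found the asymptotic value $\frac2\pi\log n$ for standard Gaussian coefficients. Erd\H{o}s and Offord \cite{eo} obtained the same value for random signs, and Ibragimov and Maslova \cite{im1} for a wide class of centered iid coefficients. The universality method of Tao and Vu \cite{tv} later allowed Do, Nguyen and Vu \cite{dnv} to treat coefficients whose size is a power of the index.

A nonzero mean can change the answer: for iid coefficients it removes half of the real roots \cite{im2}. Do \cite{do} explained this by a comparison principle. Where the mean of $p_n$ is large relative to its standard deviation there are $O(1)$ real roots on average, and where it is small, deleting it changes the average by $O(1)$. The proof, in Sections 3--12 of \cite{do}, starts from the logarithmic integrability theorem of Nazarov, Nishry and Sodin \cite{nns}, establishes universality for the complex and then the real correlation functions, and ends with the non-centered Kac--Rice formula.

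We know of no other proof. The recent comparison principles for the variance, due to Do, Nguyen and O'Rourke \cite{dno} and applied in \cite{nguyen}, take the local estimates of \cite{do} as input. Local universality itself has been simplified. Nguyen and Vu \cite{nv-frame} obtain the necessary anti-concentration from results of Tur\'an and Hal\'asz, though they still reach the real roots through $\log|p_n|$ and the complex roots. Michelen and Yakir \cite{my} give a short soft argument for centered iid coefficients at distance $O(1/n)$ from the unit circle. Their theorem has no rate, whereas a bounded total error requires estimates that can be summed over all scales between $1/n$ and $1$. Our aim is to prove the full comparison principle directly, using only textbook facts.

We keep the setting of \cite{do}. Write $a_j=b_j+c_j\xi_j$, where $b_j,c_j$ are real numbers, possibly depending on $n$, and the $\xi_j$ are independent real random variables with mean $0$ and variance $1$.

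\begin{condition}\label{cond}
There are constants $\epsilon_0,C_0,N_0>0$ and $\rho>-1/2$ such that

(i) $\E|\xi_j|^{2+\epsilon_0}\le C_0$ for $0\le j\le n$;

(ii) $|b_j|,|c_j|\le C_0(1+j)^\rho$ for $0\le j\le n$;

(iii) $|c_j|\ge C_0^{-1}(1+j)^\rho$ for $N_0\le j\le n-N_0$.
\end{condition}

After adjusting the constants, we may take $\epsilon_0\le1$ and $N_0$ a positive integer.

\subsection{Notational conventions}
The number of roots of a polynomial $f$ in a set $U$, with multiplicity, is $N_f(U)$. (The proof applies equally to the number of distinct roots.) Since discrete coefficients may all vanish, we adopt the usual convention that $N_f=0$ when $f\equiv0$. Thus $N_{p_n}\le n$ always.

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|$ is at most a constant times $Y$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Implicit constants may depend on the constants in Condition~\ref{cond} and in the hypotheses of Theorem~\ref{t.main}, but never on $n$ or on the interval $I$. The closed disk with center $x$ and radius $R$ is $B(x,R)$, and $\|X\|_\ell=(\E|X|^\ell)^{1/\ell}$. Finally, we put
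$$s(t)=1-|t|+\frac1n,\qquad -1\le t\le1.$$

\subsection{Statement of results}
Let $m_n=\E p_n$ and $r_n=p_n-m_n$. Let $p_n^*(t)=t^np_n(1/t)$, and define $m_n^*$ and $r_n^*$ in the same way.

\begin{theorem}[Comparison principle]\label{t.main}
Assume Condition~\ref{cond}. Let $I\subset\R$ be any interval, possibly depending on $n$, and let $I^*=\{1/t:\ t\in I,\ |t|>1\}$.

(1) Let $C>0$ be any constant. Suppose that
$$|m_n(t)|>C\,|\log s(t)|^{1/2}\sqrt{\Var[r_n(t)]}$$
on $I\cap[-1,1]$, and that $m_n^*,r_n^*$ satisfy the same inequality on $I^*$. Then
$$\E N_{p_n}(I)=O(1).$$

(2) Let $\phi:[0,1]\to[0,1]$ satisfy $\int_{1/n}^c\phi(u)\frac{du}u=O(1)$ for some constant $c>0$, and set $\phi(u)=1$ for $u>1$. Suppose that
\begin{align*}
|m_n^{(k)}(t)|&\lesssim\phi(s(t))\sqrt{\Var[r_n^{(k)}(t)]}\qquad(k=0,1),\\
|m_n''(t)|&\lesssim\sqrt{\Var[r_n''(t)]}
\end{align*}
uniformly on $I\cap[-1,1]$, and that $m_n^*,r_n^*$ satisfy the same estimates on $I^*$. Then
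$$\E N_{p_n}(I)=\E N_{r_n}(I)+O(1).$$
\end{theorem}

This contains \cite[Theorem 1]{do}, in which $C$ is a sufficiently large constant and the hypotheses are imposed on an enlarged interval $J\supset I$. We neither use nor reprove the universality theorems for correlation functions in that paper.

\subsection{Outline of the paper}
Section~\ref{s.reduction} reduces the problem to $[0,1]$. We then cut this interval at the points where $s(t)=i^{-A}$, with $i$ an integer and $A$ a large constant. The $i$th piece has length $O(s/i)$, so it contains two roots with probability $O(i^{-4/3})$. The central limit theorem at its endpoints has error a power of $s$, which is $O(i^{-2})$ when $A$ is large. Both errors are summable, so each piece can be handled separately, through the signs of just two Gaussian variables. The probabilistic lemmas are in Section~\ref{s.lindeberg} and the summation is in Section~\ref{s.proof}.

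Counting roots by sign changes is the method of Erd\H{o}s--Offord \cite{eo} and Ibragimov--Maslova \cite{im1}. The use of Rolle's theorem to exclude close pairs of roots is also standard; see for instance \cite{cn,fk,nv-clt}. The replacement argument is Lindeberg's \cite{lindeberg}, and is used for $\log|p_n|$ in \cite{tv,dnv,do}. The ratio of the mean to the standard deviation, which we use in Section~\ref{s.proof}, is also central in \cite{dno}.

What remains is to show that rare events cannot carry many roots. This is where \cite{do} needs \cite{nns}, and our main simplification is the proof of this step in Section~\ref{s.count}. Its model is the argument of Ibragimov and Maslova for roots away from $\pm1$, which applies Jensen's formula using the first coefficient of $p_n$ that is not small (see \cite[Lemma 2]{do}). We observe that the same can be done with the Taylor coefficients at any point of $[0,1]$, although they are not independent. Closely related ideas appear in \cite{nv-frame,my}, where Jensen's formula is combined with a lower bound for $|p_n|$ at one of several nearby points, and in \cite{iz}, where real roots are bounded using the signs of the derivatives at $1$.

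\section{Reduction to the unit interval and variance estimates}\label{s.reduction}

In this section we put $p_n$ and its reciprocal on the same footing; a similar device is used in \cite{nguyen}. Theorem~\ref{t.main} is trivial for bounded $n$, so let $n\ge2N_0$. Split $I$ at $-1,0,1$ and apply the maps $t\mapsto\pm t$ and $t\mapsto\pm1/t$. It then suffices to prove the theorem for an interval $I\subset[0,1]$, with $p_n$ replaced by one of the four polynomials
$$p_n(\pm t),\qquad (n+1)^{-\rho}p_n^*(\pm t).$$
From now on $f$ is one of these, $m=\E f$ and $r=f-m$. We rename the coefficients so that $f(t)=\sum_ja_jt^j$ with $a_j=b_j+c_j\xi_j$.

Put $\lambda=\rho+\frac12$ for the first two polynomials and $\lambda=\frac12$ for the last two. With $\kappa=\min(\frac12,\rho+\frac12)$ we have $\lambda\ge\kappa>0$, and
\begin{align}
|b_j|+|c_j|&\lesssim(1+j)^{\lambda-\kappa}&&(0\le j\le n),\label{e.upper}\\
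|c_j|&\gtrsim(1+j)^{\lambda-1/2}&&(N_0\le j\le n/2),\label{e.lower}\\
\sum_{j<u}c_j^2&\lesssim u^{2\lambda}&&(u\ge1).\label{e.sum}
\end{align}
For $p_n(\pm t)$ these are immediate from Condition~\ref{cond}. For the reciprocal polynomials the weight $(1+j)^\rho$ becomes $w_j=(\frac{n+1-j}{n+1})^\rho$. Here $w_j\approx1$ for $j\le n/2$, and $\sum_jw_j^2\lesssim n$ because $2\rho>-1$. This gives \eqref{e.lower} and \eqref{e.sum}. Since $(1+j)(n+1-j)\ge n+1$, we also have $w_j\le(1+j)^{\max(0,-\rho)}$, which gives \eqref{e.upper}.

Let $\sigma_k(t)=\|r^{(k)}(t)\|_2$ and $\sigma=\sigma_0$. Note that $\sigma$ is nondecreasing on $[0,1]$.

\begin{lemma}\label{l.variance}
If $t\in[0,1]$ and $s=s(t)\le1/(4N_0)$, then
$$\sigma(t)\approx s^{-\lambda},\qquad \sigma_k(t)\lesssim s^{-k}\sigma(t)\quad(k=1,2),\qquad \max_j|c_j|t^j\lesssim s^\kappa\sigma(t).$$
\end{lemma}

\begin{proof}
We have $t\ge1-s\ge3/4$, and $t^j\le e^{j(t-1)}\le e^{1-js}$ for $j\le n$. Grouping the indices into blocks $\ell\le js<\ell+1$ and using \eqref{e.sum}, we get for $k=0,1,2$
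$$\sigma_k(t)^2\lesssim\sum_jc_j^2j^{2k}e^{-2js}\lesssim\sum_{\ell\ge0}\Big(\frac{\ell+1}s\Big)^{2\lambda+2k}e^{-2\ell}\lesssim s^{-2\lambda-2k}.$$
There are $\gtrsim1/s$ integers $j$ in $[\frac1{4s},\frac1{2s}]\subset[N_0,n/2]$. For each of them $t^j\ge1-js\ge\frac12$, and $c_j^2\gtrsim s^{1-2\lambda}$ by \eqref{e.lower}. Hence $\sigma(t)^2\gtrsim s^{-2\lambda}$. Lastly, \eqref{e.upper} gives $|c_j|t^j\lesssim(1+j)^{\lambda-\kappa}e^{-js}\lesssim s^{\kappa-\lambda}$.
\end{proof}

\section{Counting local roots}\label{s.count}

In this section we bound the moments of the number of roots near a point. One argument covers every scale, and the mean is subject only to \eqref{e.upper}.

\begin{theorem}\label{t.count}
For every fixed $\ell\ge1$, uniformly over $x\in[0,1]$,
$$\big\|N_f\big(B(x,s(x)/10)\big)\big\|_\ell\lesssim\log\frac{20}{s(x)}.$$
\end{theorem}

The only anti-concentration needed concerns a single coefficient.

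\begin{lemma}\label{l.spread}
There is a constant $q<1$ such that $\P(|\xi_j-u|\le\frac12)\le q$ for all $j$ and all $u\in\R$.
\end{lemma}

\begin{proof}
Let $D$ be the difference of two independent copies of $\xi_j$. By H\"older's inequality,
$$2=\E D^2\le1+\|D\|_{2+\epsilon_0}^2\,\P(|D|>1)^{\epsilon_0/(2+\epsilon_0)},$$
so $\P(|D|>1)\gtrsim1$. Now use $\P(|\xi_j-u|\le\frac12)^2\le\P(|D|\le1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.count}]
Write $s=s(x)\le2$, $N=N_f(B(x,s/10))$ and $M=\max_{B(x,s/2)}|f|$. The Taylor coefficients of $f$ at $x$ are
\begin{equation}\label{e.triangular}
\alpha_k=\frac{f^{(k)}(x)}{k!}=b_k+c_k\xi_k+\sum_{j>k}\binom jkx^{j-k}a_j.
\end{equation}

\emph{Step 1. Many roots force small Taylor coefficients.}
Suppose $f\not\equiv0$, and let $Q$ be the monic polynomial whose roots are the $N$ roots being counted. Then $|Q|\ge(2s/5)^N$ on the boundary of $B(x,s/2)$, and $|Q|\le(s/5)^N$ on $B(x,s/10)$. The maximum principle for $f/Q$ gives $|f|\le2^{-N}M$ on $B(x,s/10)$. By Cauchy's estimate,
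\begin{equation}\label{e.cauchy}
|\alpha_k|\le2^{-N}M\,(10/s)^k\qquad(k\ge0).
\end{equation}

\emph{Step 2. An early Taylor coefficient is not small.}
For $N_0\le k\le n/2$ let $E_k=\{|\alpha_k|\le|c_k|/2\}$. By \eqref{e.triangular}, the variables $\xi_{k+1},\dots,\xi_n$ determine all the events $E_j$ with $j>k$. Conditionally on these variables, $E_k$ has probability at most $q$, by Lemma~\ref{l.spread}. Removing one event at a time, starting with the lowest index, we obtain
$$\P(E_{N_0}\cap\dots\cap E_k)\le q^{k-N_0+1}.$$
Let $T$ be the least integer $k\ge N_0$ such that either $k>n/2$ or $E_k$ fails. Then $\P(T>k)\le q^{k-N_0+1}$ for every $k\ge N_0$, so $\|T\|_\ell\lesssim1$.

\emph{Step 3. Conclusion.}
On $B(x,s/2)$ we have $|z|\le1+\frac1n-\frac s2$, hence $|z|^j\le e^{1-js/2}$ for $j\le n$. By \eqref{e.upper},
$$\E M\lesssim\sum_j(1+j)^\lambda e^{-js/2}\lesssim s^{-\lambda-1}.$$
So $L=\log(1+s^{\lambda+1}M)$ satisfies $\E e^L\lesssim1$, and in particular $\|L\|_\ell\lesssim1$.

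If $T\le n/2$, then $|\alpha_T|>|c_T|/2\gtrsim2^{-T}$ by \eqref{e.lower}, and \eqref{e.cauchy} gives $2^N\lesssim M(20/s)^T$. If $T>n/2$, then $N\le n<2T$. In both cases
$$N\lesssim L+T\log(20/s),$$
and the theorem follows by taking norms.
\end{proof}

\section{Lindeberg swapping and Gaussian sign changes}\label{s.lindeberg}

In this section we prove two facts about pairs of random variables. The first is a standard quantitative central limit theorem. The covariance matrix is allowed to be singular.

\begin{lemma}\label{l.clt}
Let $v_0,\dots,v_n\in\R^2$ have length at most $\eta$, and suppose that both coordinates of $S=\sum_j\xi_jv_j$ have variance $1$. Let $G$ be a centered Gaussian vector with the same covariance as $S$. Then for every product $R$ of two intervals, bounded or not,
$$|\P(S\in R)-\P(G\in R)|\lesssim\eta^{\epsilon_0/4}.$$
\end{lemma}

\begin{proof}
We may assume $h:=\eta^{\epsilon_0/4}\le1$. Choose smooth functions $0\le F_-\le1_R\le F_+\le1$ that agree outside the $h$-neighborhood of $\partial R$ and whose derivatives of order at most $3$ are $O(h^{-3})$. That neighborhood is covered by four strips of width $2h$ parallel to the axes. The coordinates of $G$ are standard Gaussian, so $\E(F_+-F_-)(G)\lesssim h$.

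Let $F$ be either of $F_\pm$. Then $F(w+v)$ differs from its second order Taylor polynomial at $w$ by
$$O\big(h^{-3}\min(|v|^2,|v|^3)\big)=O\big(h^{-3}|v|^{2+\epsilon_0}\big).$$
Replace the $\xi_j$ one at a time by independent standard Gaussians. At the $j$th step, expand about the sum of the other terms. The Taylor polynomials before and after the replacement have equal expectations, since the first two moments match. As $\sum_j|v_j|^2=2$, we conclude that
$$|\E F(S)-\E F(G)|\lesssim h^{-3}\sum_j|v_j|^{2+\epsilon_0}\le2h^{-3}\eta^{\epsilon_0}=2h.$$
The lemma follows from $F_-\le1_R\le F_+$.
\end{proof}

The second fact measures the effect of a shift on the probability of a sign change.

\begin{lemma}\label{l.shift}
Let $G_1,G_2$ be jointly Gaussian, each with mean $0$ and variance $1$, and suppose $\theta:=\|G_1-G_2\|_2\le1$. Then for all $u_1,u_2\in\R$,
$$\big|\P\big((G_1+u_1)(G_2+u_2)<0\big)-\P(G_1G_2<0)\big|\le2|u_1-u_2|+2\theta|u_1+u_2|.$$
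\end{lemma}

\begin{proof}
The variables $U=G_1+G_2$ and $V=G_1-G_2$ are uncorrelated, hence independent. Since $\Var[U]=4-\theta^2\ge3$, the density $\gamma$ of $U$ satisfies $\gamma\le1$ and $|\gamma'|\le1$. With $u=u_1+u_2$ and $v=u_1-u_2$, the first probability equals
$$\P(|U+u|<|V+v|)=\E\int_{-|V+v|}^{|V+v|}\gamma(w-u)\,dw.$$
Replacing $v$ by $0$ changes this by at most $2|v|$. Then replacing $u$ by $0$ changes it by at most $2|u|\,\E|V|\le2\theta|u|$.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

In this section we prove the theorem for $f=m+r$ and $I\subset[0,1]$, as in Section~\ref{s.reduction}.

\subsection{The partition}
Fix a constant $A\ge8/(\kappa\epsilon_0)$. For part (1) we also require $A\ge9/C^2$. Let $i_0\ge20AN_0$ be a large fixed integer, and define
$$\Delta_i=\{t\in I:\ (i+1)^{-A}<s(t)\le i^{-A}\},\qquad i\ge i_0.$$
On the rest of $I$ we have $s>i_0^{-A}$. That set is covered by $O(1)$ disks $B(x,s(x)/10)$ with $s(x)\gtrsim1$, so by Theorem~\ref{t.count} it contributes $O(1)$ to $\E N_f(I)$. The same holds for $r$, which is the case $m=0$.

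Now fix a nonempty $\Delta=\Delta_i$, with endpoints $x\le y$. Since $i^{-A}-(i+1)^{-A}\le Ai^{-A-1}$, we have for $t\in[x,y]$
$$\tfrac12i^{-A}\le s(t)\le i^{-A}\le\frac1{4N_0},\qquad y-x\le\frac{2A}i\,s(t)\le\frac{s(t)}{10}.$$
We draw three consequences. First, by Lemma~\ref{l.variance},
\begin{equation}\label{e.smooth}
(y-x)^k\sigma_k(t)\lesssim i^{-k}\sigma(x)\qquad(t\in[x,y],\ k=1,2).
\end{equation}
Second, Theorem~\ref{t.count} with $\ell=8$ and H\"older's inequality give, for every event $E$,
\begin{equation}\label{e.holder}
\E[N_f(\Delta)1_E]\lesssim\P(E)^{7/8}\log i.
\end{equation}
Third, put $X=r/\sigma$ and $\mu=m/\sigma$, and let $(G_1,G_2)$ be centered Gaussian with the same covariance as $(X(x),X(y))$. By Lemma~\ref{l.variance}, we may apply Lemma~\ref{l.clt} to $v_j=(c_jx^j/\sigma(x),\,c_jy^j/\sigma(y))$ with $\eta\lesssim i^{-A\kappa}$. Thus, for every product $R$ of two intervals,
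\begin{equation}\label{e.clt}
\P\big((X(x),X(y))\in R\big)=\P\big((G_1,G_2)\in R\big)+O(i^{-2}).
\end{equation}

\subsection{Large mean}
Assume the hypothesis of part (1), and let $E$ be the event that $f(t)=0$ for some $t\in\Delta$. At such a point,
$$|r(t)|=|m(t)|>C\sqrt{A\log i}\;\sigma(t)\ge3\sqrt{\log i}\;\sigma(x).$$
Hence on $E$ either $|X(x)|>2\sqrt{\log i}$ or $\int_x^y|r'|>\sigma(x)$. The first alternative has probability $O(i^{-2})$, by \eqref{e.clt} and the bound $\P(|G_1|>u)\le2e^{-u^2/2}$. So does the second, by Chebyshev's inequality, since \eqref{e.smooth} gives
$$\Big\|\int_x^y|r'|\Big\|_2\le\int_x^y\sigma_1\lesssim\frac{\sigma(x)}i.$$
Now \eqref{e.holder} yields $\E N_f(\Delta_i)\lesssim i^{-7/4}\log i$. Summing over $i$ proves part (1).

\subsection{Small mean}
Assume the hypotheses of part (2).

\emph{Step 1. From roots to sign changes.}
Let $\chi$ be the indicator of $\{f(x)f(y)<0\}$, so that $0\le\chi\le N_f(\Delta)$, and let $E=\{N_f(\Delta)\ne\chi\}$. We claim that on $E$
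$$\min(|f(x)|,|f(y)|)\le W:=(y-x)\int_x^y|f''|.$$
This is clear if $f(x)f(y)=0$. Otherwise $f$ has at least two roots in $(x,y)$, counted with multiplicity. By Rolle's theorem both $f$ and $f'$ then vanish somewhere in $(x,y)$, so $|f(x)|\le(y-x)\max_{[x,y]}|f'|\le W$.

The hypothesis on $m''$ gives $\|f''(t)\|_2\lesssim\sigma_2(t)$ on $\Delta$, so $\|W\|_2\lesssim i^{-2}\sigma(x)$ by \eqref{e.smooth}. Using $\sigma(x)\le\sigma(y)$, Chebyshev's inequality and \eqref{e.clt}, we obtain for any $u>0$
\begin{align*}
\P(E)&\le\P\big(W>u\sigma(x)\big)+\sum_{t\in\{x,y\}}\P\big(|X(t)+\mu(t)|\le u\big)\\
&\lesssim i^{-4}u^{-2}+u+i^{-2}.
\end{align*}
The choice $u=i^{-4/3}$ gives $\P(E)\lesssim i^{-4/3}$. By \eqref{e.holder}, $\E N_f(\Delta)=\E\chi+O(i^{-7/6}\log i)$. The event $\{\chi=1\}$ says that $(X(x),X(y))$ lies in one of two disjoint quadrants, so \eqref{e.clt} gives
\begin{equation}\label{e.signs}
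\E N_f(\Delta)=\P\big((G_1+\mu(x))(G_2+\mu(y))<0\big)+O(i^{-7/6}\log i).
\end{equation}
The same argument with $m=0$ gives
\begin{equation}\label{e.signs0}
\E N_r(\Delta)=\P(G_1G_2<0)+O(i^{-7/6}\log i).
\end{equation}

\emph{Step 2. Removing the mean.}
From $\sigma\sigma'=\E[rr']$ we get $|\sigma'|\le\sigma_1$. Lemma~\ref{l.variance} and the hypotheses on $m$ and $m'$ therefore show that on $\Delta$
$$\|X'\|_2\le\frac{2\sigma_1}\sigma\lesssim\frac1s,\qquad|\mu|\lesssim\phi(s),\qquad|\mu'|\le\frac{|m'|+|\mu|\sigma_1}\sigma\lesssim\frac{\phi(s)}s.$$
In particular,
$$\theta:=\|G_1-G_2\|_2=\|X(x)-X(y)\|_2\lesssim\int_x^y\frac{dt}{s(t)}\le A\log\frac{i+1}i\le\frac Ai,$$
so $\theta\le1$ if $i_0$ was chosen large enough. For every $t\in[x,y]$,
$$|\mu(x)+\mu(y)|\le2|\mu(t)|+\int_x^y|\mu'|.$$
We integrate this against $dt/s(t)$ over $[x,y]$ and use $|\mu(x)-\mu(y)|\le\int_x^y|\mu'|$, to get
$$|\mu(x)-\mu(y)|+\theta|\mu(x)+\mu(y)|\lesssim\int_x^y\Big(|\mu'|+\frac{|\mu|}s\Big)dt\lesssim\int_\Delta\frac{\phi(s(t))}{s(t)}\,dt.$$
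By Lemma~\ref{l.shift}, the main terms of \eqref{e.signs} and \eqref{e.signs0} differ by at most a constant times the last integral. The intervals $\Delta_i$ are disjoint, so summing over $i$ gives
$$|\E N_f(I)-\E N_r(I)|\lesssim1+\sum_{i\ge i_0}i^{-7/6}\log i+\int_{1/n}^1\frac{\phi(u)}u\,du.$$
The right-hand side is $O(1)$, by the integral condition on $\phi$ and the bound $\phi\le1$. This proves part (2), and with it Theorem~\ref{t.main}. \qed

\end{document}
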